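\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Rc}{\check R}
\newcommand{\RR}{\check{\mathcal R}}
\newcommand{\bI}{\mathbb I}

\title{Fusion Products of More Than Two Free-Fermion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shastry obtained the $R$-matrix of the Hubbard chain by coupling two XX
models, and Maassarani extended this fusion to any two representations of
a free-fermion algebra. I show that any three representations can be
fused, and give the new $R$-matrix in closed form. I also classify the
fusions of Shastry's type for any number of copies, each with its own
rapidity. The Yang-Baxter equation reduces to a pendulum equation, and it
already follows from the $RLL$ relation. Two copies admit an elliptic
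family of fusions, three copies admit exactly one up to discrete choices,
and four or more admit none. The three-copy hamiltonian is not hermitian.
Its simplest fermionic form is a chain of six Majorana fermions per site
with $so(6)$ symmetry.
\end{abstract}

\section{Introduction}

The Hubbard model \cite{hub} is the standard lattice model of correlated
electrons. Its one-dimensional version was solved by Lieb and Wu
\cite{lw}. Shastry found the underlying $R$-matrix \cite{sh}. It is a sum
of two terms, each a product of two XX matrices, taken at the difference
of the rapidities in the first term and at their sum in the second.
Shiroishi and Wadati proved its Yang-Baxter equation \cite{sw} with the
help of Korepanov's tetrahedral Zamolodchikov algebra \cite{kor}.

Maassarani showed that the construction rests on a few algebraic
relations \cite{zm}. Any two representations of his free-fermion algebra
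which have a conjugation matrix can be coupled, or `fused', into an
integrable Hubbard-like chain. This includes the $su(n)$ models of
\cite{mm}. The result was later extended to graded and
infinite-dimensional spaces \cite{ffr}. The four-state $R$-matrix was
related to the centrally extended $su(2|2)$ algebra \cite{bei,mst}, and it
has a quantum deformation \cite{ab,bk}. Recently Zhang gave necessary
conditions for a Shastry-type ansatz to solve the $RLL$ relation, and
asked when that relation implies the full Yang-Baxter equation \cite{zz}.

These fusions involve at most two copies. Integrable chains with more
species are known, for instance the multi-chain Bariev models \cite{bar}
and the eight-state model of \cite{gzz}, but they come from other
constructions. To my knowledge it has not been decided whether Shastry's
fusion itself goes beyond two copies.

In this work I decide this question for every number $N$ of copies. I
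first put the tetrahedral algebra in a diagonal form. The Yang-Baxter
equation for $N$ copies then becomes a family of scalar equations, which I
solve completely. The case $N=2$ contains the result of \cite{zm}. The
case $N=3$ gives a new $R$-matrix, equation (\ref{three}) below, for any
three representations of the algebra. There is no solution for $N\geq4$.
For this class of models Zhang's question also gets an answer: no
assumption beyond the $RLL$ relation is needed. I end with the
hamiltonians and their symmetries.

\section{The free-fermion algebra}\label{algebra}

A free-fermion model, or `copy', consists of a finite-dimensional space
$V$, an operator $F$ on $V\otimes V$, and a conjugation matrix
$C\neq\pm\bI$ on $V$, such that
\begin{equation}
C^2=\bI,\quad \{C_1,F\}=\{C_2,F\}=0,\quad C_1F=FC_2,\quad
2F^2=\bI-C_1C_2 . \label{rels}
\end{equation}
These are the conjugation relations of \cite{zm}, where $F$ is called
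$P^{(3)}$. Every model fused there satisfies them. The simplest example is
the XX chain, $F=\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+$ and
$C=\sigma^z$. The $R$-matrix of a copy is
\begin{equation}
\Rc(\la)=F^2+(\bI-F^2)\cos\la+F\sin\la .
\end{equation}
It obeys $\Rc(\la)\Rc(-\la)=\cos^2\la\;\bI$ and
\begin{equation}
C_j\,\Rc(\la)=\Rc(-\la)\,C_j ,\qquad j=1,2. \label{conj}
\end{equation}
On a chain, $F_i$ and $\Rc_i$ act on the sites $i$ and $i+1$.

Three-site identities can be checked on small matrices. By (\ref{rels}),
$F$ vanishes where $C_1=C_2$, and it exchanges the two spaces where
$C_1=-C_2$ by mutually inverse maps. Split $V^{\otimes3}$ into the joint
eigenspaces of $C_1,C_2,C_3$. Use $F_1$ and $F_2$ to identify the spaces
$(-++)$, $(+-+)$ and $(++-)$, in this order. Every polynomial in the $F_i$
and $C_j$ then acts as a number on $(+++)$ and as a $3\times3$ matrix on
these three spaces. I write it as (number) $\oplus$ (matrix). On the other
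four spaces the same description holds with $C$ replaced by $-C$.

Let $c_x=\cos x$, $s_x=\sin x$, and
\begin{equation}
\Pi(x,y,z)=\Rc_1(x)\Rc_2(y)\Rc_1(z),\qquad
\bar\Pi(x,y,z)=\Rc_2(z)\Rc_1(y)\Rc_2(x).
\end{equation}
Multiplying the three factors gives
\begin{equation}
\Pi(x,y,z)=c_xc_yc_z\oplus
\begin{pmatrix}
c_y+s_xs_z & s_x+c_ys_z & s_xs_yc_z\\
s_z+s_xc_y & 1+s_xc_ys_z & s_yc_z\\
c_xs_ys_z & c_xs_y & c_xc_z
\end{pmatrix}. \label{pi}
\end{equation}
The product $\bar\Pi$ has the same scalar part, and its matrix entries are
$\bar\Pi_{jk}(x,y,z)=\Pi_{4-j,4-k}(z,y,x)$. One reads off the Yang-Baxter
equation of a single copy. Conjugating it by $C_3$ gives the decorated
equation, as in \cite{zm}:
\begin{equation}
\Pi(x,x+z,z)=\bar\Pi(x,x+z,z),\qquad
\Pi(x,-x-z,z)=\bar\Pi(-x,x+z,-z). \label{ybe1}
\end{equation}

\section{The decorated triple products}\label{triple}

Shastry's ansatz is built from the two operators
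\begin{equation}
R^0_i(\la,\mu)=\Rc_i(\la-\mu),\qquad R^1_i(\la,\mu)=\Rc_i(\la+\mu)\,C_i .
\end{equation}
The two sides of its Yang-Baxter equation therefore contain the products
\begin{align}
T^{\alpha\beta\gamma}&=R^\alpha_1(\la_2,\la_3)\,R^\beta_2(\la_1,\la_3)\,
R^\gamma_1(\la_1,\la_2),\\
\bar T^{\alpha\beta\gamma}&=R^\gamma_2(\la_1,\la_2)\,R^\beta_1(\la_1,\la_3)\,
R^\alpha_2(\la_2,\la_3).
\end{align}
The linear relations among them form the tetrahedral algebra of
\cite{kor,sw}. I need these relations in a form adapted to tensor powers,
so I derive them afresh.

Put $\la_{ij}=\la_i-\la_j$ and $\sigma_{ij}=\la_i+\la_j$. Moving all
conjugation matrices to the right with (\ref{conj}) gives
\[
\begin{array}{c|l|l}
\alpha\beta\gamma & \qquad T^{\alpha\beta\gamma} & \qquad\bar T^{\alpha\beta\gamma}\\ \hline
000&\Pi(\la_{23},\la_{13},\la_{12})&\bar\Pi(\la_{23},\la_{13},\la_{12})\\
110&\Pi(\sigma_{23},\sigma_{13},\la_{12})\,C_1C_2&\bar\Pi(\sigma_{23},\sigma_{13},\la_{12})\,C_1C_2\\
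011&\Pi(\la_{23},\sigma_{13},-\sigma_{12})\,C_1C_2&\bar\Pi(-\la_{23},-\sigma_{13},\sigma_{12})\,C_1C_2\\
101&\Pi(\sigma_{23},\la_{13},-\sigma_{12})&\bar\Pi(-\sigma_{23},-\la_{13},\sigma_{12})\\ \hline
001&\Pi(\la_{23},\la_{13},\sigma_{12})\,C_1&\bar\Pi(-\la_{23},-\la_{13},\sigma_{12})\,C_2\\
100&\Pi(\sigma_{23},\la_{13},-\la_{12})\,C_1&\bar\Pi(\sigma_{23},\la_{13},\la_{12})\,C_2\\
010&\Pi(\la_{23},\sigma_{13},-\la_{12})\,C_2&\bar\Pi(\la_{23},\sigma_{13},\la_{12})\,C_1\\
111&\Pi(\sigma_{23},\sigma_{13},\sigma_{12})\,C_2&\bar\Pi(-\sigma_{23},-\sigma_{13},\sigma_{12})\,C_1
\end{array}
\]
The first four rows are instances of (\ref{ybe1}), so that
\begin{equation}
T^{\alpha\beta\gamma}=\bar T^{\alpha\beta\gamma}\qquad
\text{for $\alpha+\beta+\gamma$ even.} \label{even}
\end{equation}
The other eight products are combinations of three operators $W,X,Y$,
which are the same for all four rows:
\begin{equation}
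T^{\alpha\beta\gamma}=X\cos\zeta+Y\sin\zeta+\eta\,W,\qquad
\bar T^{\alpha\beta\gamma}=X\cos\zeta+Y\sin\zeta-\eta\,W, \label{odd}
\end{equation}
\[
\begin{array}{c|cccc}
\alpha\beta\gamma&001&100&010&111\\ \hline
\zeta&\la_1+\la_2-\la_3&-\la_1+\la_2+\la_3&\la_1-\la_2+\la_3&-\la_1-\la_2-\la_3\\
\eta&+1&+1&-1&-1
\end{array}
\]
With $c_j=\cos\la_j$ and $s_j=\sin\la_j$, these operators are
\begin{align}
W&=0\oplus\begin{pmatrix}
-c_1c_3&s_2c_3&0\\ -c_1s_2&1&-c_2s_3\\ 0&s_1c_2&-s_1s_3\end{pmatrix},\nonumber\\
X&=c_1c_2c_3\oplus\begin{pmatrix}
0&0&s_1s_2c_3\\ 0&-s_1c_2s_3&s_1\\ c_1s_2s_3&-s_3&c_2\end{pmatrix},\label{wxy}\\
Y&=(-s_1s_2s_3)\oplus\begin{pmatrix}
-s_2&c_1&-c_1c_2s_3\\ -c_3&c_1s_2c_3&0\\ -s_1c_2c_3&0&0\end{pmatrix}.\nonumber
\end{align}
On the other four eigenspaces they are minus these expressions, because
the odd products change sign with $C$.

To prove (\ref{odd}), let $(x,y,z)$ be the arguments of $\Pi$ in a given
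row. For the row 001 one has
$(x,y,z)=(\zeta-\la_1,\zeta-\la_2,\zeta+\la_3)$, and (\ref{pi}) gives
\begin{align*}
T-\bar T&=0\oplus\begin{pmatrix}
-c_y-c_{x-z}&s_x+s_{z-y}&0\\ s_{y-x}-s_z&2&s_x-s_{z-y}\\
0&s_{y-x}+s_z&c_{x-z}-c_y\end{pmatrix},\\
T+\bar T&=2c_xc_yc_z\oplus\begin{pmatrix}
c_{x+z}-c_y&s_{y+z}+s_x&2s_xs_yc_z\\ -s_{x+y}-s_z&2s_xc_ys_z&s_{y+z}-s_x\\
-2c_xs_ys_z&s_{x+y}-s_z&c_{x+z}+c_y\end{pmatrix}.
\end{align*}
For the row 010 one has $(x,y,z)=(\la_1-\zeta,\la_2+\zeta,\la_3-\zeta)$
and
\begin{align*}
T-\bar T&=0\oplus\begin{pmatrix}
c_y+c_{x-z}&-s_x-s_{y+z}&0\\ s_{x+y}+s_z&-2&s_{y+z}-s_x\\
0&s_z-s_{x+y}&c_{x-z}-c_y\end{pmatrix},\\
T+\bar T&=2c_xc_yc_z\oplus\begin{pmatrix}
c_y-c_{x+z}&s_{y-z}-s_x&2s_xs_yc_z\\ s_{x-y}+s_z&-2s_xc_ys_z&s_{y-z}+s_x\\
2c_xs_ys_z&s_{x-y}-s_z&c_{x+z}+c_y\end{pmatrix}.
\end{align*}
One sum-to-product formula turns each two-term entry into the
corresponding entry of $2\eta W$ or of $2(X\cos\zeta+Y\sin\zeta)$. The
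cubic entries are compared by expanding both sides in $\cos2\zeta$ and the
$\cos2\la_j$. For instance, in both rows
\[
4c_xc_yc_z=\cos2\zeta+\sum_j\cos2\la_j
=4\,(c_1c_2c_3\cos\zeta-s_1s_2s_3\sin\zeta).
\]
Finally, substitute $(\la_1,\la_3)\to(-\la_1,-\la_3)$ and conjugate by
$C_3$. This leaves $W,X,Y$ unchanged and sends the rows 001 and 010 to the
rows 100 and 111. The proof of (\ref{odd}) is complete.

At $\la_1=\la_2=0$ the entries $22$, $33$, $12$ of $W,X,Y$ form the
$3\times3$ unit matrix. Hence, for every $\la_3$, the three operators are
linearly independent at generic $\la_1,\la_2$.

\section{Fusion of $N$ copies}

\subsection{Lax and transfer matrices}

Take $N$ copies $(V^{(a)},F^{(a)},C^{(a)})$, of the same type or not. The
space at a site is the tensor product of the $V^{(a)}$. The spectral
parameter $p$ runs over a small disc around $0$, and each copy has its own
rapidity $\la^{(a)}(p)$. The ansatz is
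\begin{equation}
\RR(p_1,p_2)=\prod_{a=1}^N \Rc^{(a)}\big(\la^{(a)}_1-\la^{(a)}_2\big)
+f(p_1,p_2)\prod_{a=1}^N \Rc^{(a)}\big(\la^{(a)}_1+\la^{(a)}_2\big)\,C^{(a)}_1 ,
\label{ansatz}
\end{equation}
where $\la^{(a)}_j=\la^{(a)}(p_j)$. The $R$-matrix of \cite{zm} is of this
form, with $N=2$ and equal rapidities. Its extra factors $I(h)$ are a
$p$-dependent change of basis and do not affect the Yang-Baxter equation.

I make the following assumptions throughout. The functions $\la^{(a)}$ and
$f$ are holomorphic. No $\la^{(a)}$ is constant, so that every copy has a
hopping term. The matrix is regular, that is, $f(p,p)=0$. The coupling is
present at first order: the function
$\omega(p)=\partial_{p_1}f(p_1,p)|_{p_1=p}$ does not vanish at
$0$.\footnote{For a solution of the Yang-Baxter equation with
$f\not\equiv0$ this can be arranged by moving the origin. Indeed, if
$\omega\equiv0$, differentiating (\ref{star}) in $p_1$ at $p_1=p_2$ shows
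that $f(p,p_3)w(p)$ does not depend on $p$. It vanishes at $p=p_3$, so
$f\equiv0$.} Taking $\int_0^p\omega$ as a new parameter, I set $\omega=1$.
A dot denotes $d/dp$.

The Yang-Baxter equation reads
\begin{equation}
\RR_1(p_2,p_3)\,\RR_2(p_1,p_3)\,\RR_1(p_1,p_2)=
\RR_2(p_1,p_2)\,\RR_1(p_1,p_3)\,\RR_2(p_2,p_3). \label{ybe}
\end{equation}
At $p_3=0$ it is the $RLL$ relation for the Lax operator
$L(p)={\cal P}\RR(p,0)$, where $\cal P$ is the permutation. Since $\RR$ is
invertible near the diagonal, that relation makes the transfer matrices
\begin{equation}
\tau(p)={\rm Tr}_0\,\big[L_{0M}(p)\cdots L_{01}(p)\big]
\end{equation}
of a ring of $M$ sites commute. By regularity, the derivatives of
$\ln\tau$ at $p=0$ are local charges. The first one is the hamiltonian,
with density $h=\partial_p\RR(p,0)|_{p=0}$.

\subsection{The $R$-matrix}

Write $X\cos\zeta+Y\sin\zeta=Z_{1}e^{i\zeta}+Z_{-1}e^{-i\zeta}$ and
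$Z_0=W$. For $\epsilon\in\{-1,0,1\}^N$ put
\begin{equation}
\La(p)=\sum_a\epsilon_a\la^{(a)}(p),\qquad w(p)=e^{2i\La(p)} .
\end{equation}
Call $\epsilon$, and also $\La$ and $w$, {\it admissible} if the number of
zeros among the $\epsilon_a$ is odd. If $w$ is admissible, so is $1/w$.

Let $f_{jk}=f(p_j,p_k)$. The left side of (\ref{ybe}) minus the right side
is
\[
\sum_{\alpha,\beta,\gamma}(f_{23})^{\alpha}(f_{13})^{\beta}(f_{12})^{\gamma}
\Big(\bigotimes_a T^{\alpha\beta\gamma\,(a)}
-\bigotimes_a\bar T^{\alpha\beta\gamma\,(a)}\Big).
\]
The even rows cancel by (\ref{even}). Expand the odd rows in the operators
$\bigotimes_aZ^{(a)}_{\epsilon_a}$. By (\ref{odd}), $T$ and $\bar T$
differ only in the sign of $W$, so only admissible $\epsilon$ survive.
With $\La_j=\La(p_j)$, the coefficient of such a term is twice
\[
f_{12}e^{i(\La_1+\La_2-\La_3)}+f_{23}e^{i(-\La_1+\La_2+\La_3)}
-f_{13}e^{i(\La_1-\La_2+\La_3)}-f_{12}f_{13}f_{23}e^{-i(\La_1+\La_2+\La_3)} .
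\]
The rapidities are not constant, so for each $p_3$ the operators
$\bigotimes_aZ^{(a)}_{\epsilon_a}$ are independent at generic $p_1,p_2$.
Therefore, {\it for each fixed $p_3$, equation (\ref{ybe}) holds if and
only if}
\begin{equation}
f_{12}\,w_1w_2+f_{23}\,w_2w_3-f_{13}\,w_1w_3=f_{12}f_{13}f_{23}
\label{star}
\end{equation}
{\it for every admissible $w$}, where $w_j=w(p_j)$. No trace of the
representations is left in this condition.

To solve it, let $\varphi$ be the odd function defined by
\begin{equation}
\dot\varphi^2=1-2\kappa\varphi^2+\varphi^4,\qquad
\varphi(0)=0,\quad\dot\varphi(0)=1. \label{phi}
\end{equation}
Explicitly, $\varphi(p)=\sqrt k\,{\rm sn}(p/\sqrt k,k)$ with
$k+k^{-1}=2\kappa$. It equals $\tanh p$ for $\kappa=1$ and $\tan p$ for
$\kappa=-1$. I claim that {\it the following statements are equivalent:}
\begin{itemize}
\item[(i)] {\it the $RLL$ relation, equation (\ref{ybe}) at $p_3=0$, holds;}
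\item[(ii)] {\it the Yang-Baxter equation (\ref{ybe}) holds;}
\item[(iii)] {\it there is a constant $\kappa$ such that
$f(p_1,p_2)=\varphi(p_1-p_2)$ and every admissible $\La$ obeys}
\begin{equation}
\ddot\La=\sin4\La,\qquad 2\dot\La^2+\cos4\La=\kappa . \label{pend}
\end{equation}
\end{itemize}
In words, all admissible combinations of the rapidities move as pendulums
of one and the same energy.

Assume (iii). The second equation in (\ref{pend}) reads
$\dot w^2=1-2\kappa w^2+w^4$. If $w$ is not constant, then
$w(p)=\pm\varphi(p-q)$ for some $q$. Let
${\cal E}(p)=\int_0^p\varphi^2$. The addition formula for Jacobi's
integral of the second kind \cite[\S22.732]{ww} is, in this normalization,
\[
{\cal E}(p+p')-{\cal E}(p)-{\cal E}(p')=\varphi(p)\,\varphi(p')\,\varphi(p+p').
\]
It gives
$f_{jk}w_jw_k={\cal E}(p_j-q)-{\cal E}(p_k-q)-{\cal E}(p_j-p_k)$. The left
side of (\ref{star}) is then
${\cal E}(p_1-p_3)-{\cal E}(p_1-p_2)-{\cal E}(p_2-p_3)$, which equals the
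right side by the same formula. If $w$ is constant, (\ref{pend}) gives
$w^2=\kappa=\pm1$, and (\ref{star}) is the addition formula for $\tanh$ or
$\tan$. So (iii) implies (ii), and (ii) implies (i) trivially.

Now assume (i), and put $t(p)=f(p,0)$ and $w_0=w(0)$. Equation
(\ref{star}) becomes
\begin{equation}
f_{12}\,(w_1w_2-t_1t_2)=w_0\,(t_1w_1-t_2w_2). \label{rll}
\end{equation}
Differentiate in $p_1$ at $p_1=p_2$, once for $w$ and once for $1/w$. In
terms of $u=tw$ and $v=t/w$ the two results are
\begin{equation}
\dot u/u=(v^{-1}-v)/w_0,\qquad \dot v/v=w_0\,(u^{-1}-u). \label{uv}
\end{equation}
A second differentiation gives
\[
\frac{d^2\ln u}{dp^2}=(u-u^{-1})(v+v^{-1}),\qquad
\frac{d^2\ln v}{dp^2}=(u+u^{-1})(v-v^{-1}).
\]
Half the difference is $d^2\ln w/dp^2=w^2-w^{-2}$, which is the first
equation in (\ref{pend}). Hence $(\dot w/w)^2-w^2-w^{-2}$ is a constant,
say $-2\kappa$, and this is the second equation. The product of the two
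equations (\ref{uv}) is
\[
(\dot t/t)^2-(\dot w/w)^2=t^2+t^{-2}-w^2-w^{-2}.
\]
Thus $t$ obeys (\ref{phi}), and $\kappa$ is the same for all admissible
$w$. Finally, (\ref{rll}) determines $f$ from $t$ and $w$. The preceding
paragraph shows that $\varphi(p_1-p_2)$ solves (\ref{rll}), so it equals
$f$. This proves (iii).

\subsection{The number of copies}\label{number}

There are only $N$ rapidities, while the number of admissible combinations
grows exponentially. The outcome is the main result of this paper.
{\it For any choice of copies, the solutions of the Yang-Baxter equation,
or of the $RLL$ relation, of the form (\ref{ansatz}) are exactly the
following.}
\begin{itemize}
\item $N=1$: {\it $f=\tanh(p_1-p_2)$, and the rapidity is arbitrary.}
\item $N=2$: {\it $\kappa$ is arbitrary, $f=\varphi(p_1-p_2)$, and
$e^{2i\la^{(a)}}=\pm\varphi(p-q_a)$ with constants $q_1,q_2$.}
\item $N=3$: {\it $\la^{(a)}=\pm\la+m_a\pi/2$, with independent signs and
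integers $m_a$, where $2\dot\la=\pm\sin4\la$ and}
\begin{equation}
f=\tanh(p_1-p_2)=\pm\frac{\sin2(\la_1-\la_2)}{\sin2(\la_1+\la_2)}\,.
\label{f3}
\end{equation}
\item $N\geq4$: {\it there is no solution.}
\end{itemize}

For $N=1$ the only admissible $\La$ is $0$, which forces $\kappa=1$. For
$N=2$ the admissible ones are $\pm\la^{(1)}$ and $\pm\la^{(2)}$. In both
cases the claim is a restatement of (iii).

Let $N\geq3$. Write $\La\equiv0$ when $\La$ is a constant multiple of
$\pi/2$ by an integer. I use the identity
\begin{align}
&\sin4A+\sin4B+\sin4D-\sin4(A+B+D)\nonumber\\
&\qquad=4\sin2(A+B)\,\sin2(B+D)\,\sin2(A+D). \label{trig}
\end{align}
If $A$, $B$, $D$ and their sum all obey $\ddot\La=\sin4\La$, the left side
vanishes. One of the holomorphic factors on the right then vanishes
identically, so one of $A+B$, $B+D$, $A+D$ is $\equiv0$.

Pick any three copies, say $1,2,3$, and put $\mu_a=\pm\la^{(a)}$ with any
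signs. For odd $N$ take $A=\mu_1-\mu_2$, $B=\mu_2-\mu_3$, $D=0$. These and
their sum are admissible, so some difference $\mu_a-\mu_b$ is $\equiv0$.
For even $N$ take $A,B,D=\mu_1,\mu_2,\mu_3$. These and their sum are
admissible, so some sum $\mu_a+\mu_b$ is $\equiv0$.

There are four choices of signs, up to an overall one. A given pair cannot
obey both $\la^{(a)}+\la^{(b)}\equiv0$ and $\la^{(a)}-\la^{(b)}\equiv0$,
since its rapidities would be constant. One pair therefore accounts for at
most two choices. So two of the three pairs are related, and hence all
three rapidities agree up to sign modulo $\pi/2$. The three copies were
arbitrary. Reversing a rapidity only replaces $F^{(a)}$ by $-F^{(a)}$, so
I may assume $\la^{(a)}=\la+m_a\pi/2$ for every $a$.

If $N$ is even, the choice $\mu_a=\la^{(a)}$ now gives $2\la\equiv0$. If
$N\geq5$ is odd, take $A=\la^{(1)}+\la^{(2)}$, $B=\la^{(3)}+\la^{(4)}$,
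$D=0$. This gives $2\la\equiv0$ or $4\la\equiv0$. In both cases $\la$ is
constant, which is excluded.

If $N=3$, the admissible combinations are $0$ and
$\pm\la^{(a)}\pm\la^{(b)}$ with $a\neq b$. Modulo $\pi/2$ they are $0$ and
$\pm2\la$. The first forces $\kappa=1$. For the second, (\ref{pend}) is
then equivalent to $2\dot\la=\pm\sin4\la$. Thus $\tan2\la$ is proportional
to $e^{\pm2p}$, which gives (\ref{f3}). This completes the classification.

\section{New models}

For $N=3$ one can use $\la$ itself as the spectral parameter. The sign in
(\ref{f3}) is absorbed by changing the sign of one conjugation matrix.
Taking all $m_a=0$, one finds that {\it for any three free-fermion models
the matrix}
\begin{equation}
\RR(\la,\mu)=\prod_{a=1}^3\Rc^{(a)}(\la-\mu)
+\frac{\sin2(\la-\mu)}{\sin2(\la+\mu)}\;
\prod_{a=1}^3\Rc^{(a)}(\la+\mu)\,C^{(a)}_1 \label{three}
\end{equation}
{\it is a regular solution of the Yang-Baxter equation.} With three XX
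chains it has eight states per site. With three of the models $(n_1,n_2)$
of \cite{zm} it has $n\,n'n''$ states, and all their twist parameters
remain free.

This case can be checked without elliptic functions. Only $w=1$ and
$w=e^{\pm4i\la}$ are admissible. For $w=1$, equation (\ref{star}) is the
addition formula for $\tanh$. For $w=e^{\pm4i\la}$ one has
$f_{jk}=(w_j-w_k)/(w_jw_k-1)$, that is,
\[
f_{jk}\,w_jw_k=f_{jk}+w_j-w_k ,
\]
and (\ref{star}) reduces to the case $w=1$. Relation (\ref{conj}) also
gives the unitarity property
\begin{equation}
\RR(\mu,\la)\,\RR(\la,\mu)=
\big(\cos^6(\la-\mu)-f^2\cos^6(\la+\mu)\big)\,\bI .
\end{equation}

The earlier results sit in the first two cases of the list. The case
$N=1$ is the XX chain in a field; see \cite{zz} and references therein.
For $N=2$ take equal rapidities with $\la(0)=0$, and put $t=\tanh h$. The
two equations (\ref{rll}) for $w=e^{\pm2i\la}$ are equivalent to
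\[
f_{12}=\frac{\sin(\la_1-\la_2)}{\sin(\la_1+\la_2)}\tanh(h_1+h_2)
=\frac{\cos(\la_1-\la_2)}{\cos(\la_1+\la_2)}\tanh(h_1-h_2).
\]
These are the two conditions of \cite{zm}, and $\kappa=1+2/U^2$. The
elliptic nature of this case is well known \cite{mar}.

\section{Hamiltonians and symmetries}

Differentiating (\ref{ansatz}) gives the density
\begin{equation}
h=\sum_a\dot\la^{(a)}F^{(a)}+\prod_aO^{(a)}(\la^{(a)}),\qquad
O(\la)=\cos^2\!\la\;C_1-\sin^2\!\la\;C_2+\sin2\la\;FC_1 , \label{ham}
\end{equation}
where the rapidities and their derivatives are taken at $p=0$.

For two copies the initial data of the pendulums are free, except that
their energies must agree. Take imaginary rapidities $i\theta$ and
$i\theta'$, and rescale $h$. The density
\begin{equation}
h=JF+J'F'+U\,O(i\theta)\,O'(i\theta'),\qquad
J^2+U^2\sinh^22\theta=J'^2+U^2\sinh^22\theta' \label{h2}
\end{equation}
is then integrable for any two copies and any non-zero $J,J',U$ obeying
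the stated relation. It is hermitian when the parameters are real and
$F,F',C,C'$ are hermitian. The hamiltonians of \cite{zm} have
$\theta=\theta'=0$. For two XX chains I claim no novelty for (\ref{h2}).
Equal rapidities give the model of \cite{sw}, and the general case should
be compared with the families of \cite{ab,bk}.

For three copies the transfer matrix built on (\ref{three}) commutes with
\begin{equation}
H=\sum_j\Big[\sum_{a=1}^3F^{(a)}_j+\frac2{\sin4\mu}\prod_{a=1}^3
\big(\cos^2\!\mu\;C^{(a)}_j-\sin^2\!\mu\;C^{(a)}_{j+1}
+\sin2\mu\;F^{(a)}_jC^{(a)}_j\big)\Big] \label{h3}
\end{equation}
for every $\mu$ with $\sin4\mu\neq0$. The coupling would be on-site only
at $\sin2\mu=0$, where its strength diverges. By section \ref{number}, an
on-site product $U\prod_aC^{(a)}$ with finite $U\neq0$ arises from
(\ref{ansatz}) only for $N\leq2$.

The structure of (\ref{h3}) is easy to display. Let
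$K_j=\prod_aC^{(a)}_j$. On a given bond, let $S$ be the set of copies with
$C_1=-C_2$. The density is then
\begin{equation}
h=\sum_{a\in S}F^{(a)}+\frac{(\cos2\mu)^{2-|S|}}{\sin2\mu}\,
\prod_{a\in S}\big(\bI+F^{(a)}\sin2\mu\big)\,K_1 . \label{blocks}
\end{equation}
For three XX chains, one flipped spin above the state with all $C=1$ has
the excitation energy
\[
2\cos^2\!\mu\;e^{ik}+2\sin^2\!\mu\;e^{-ik}-2\cos^22\mu/\sin2\mu ,
\]
so $\mu$ is a true coupling constant. For $|S|=3$ the density contains a
simultaneous hop in all three copies. For $|S|=2$ a hop in a single copy
has the amplitude $1+K_1$. This is the only process which changes
$\sum_jK_j$, and it can only lower it. Hence $H$ is not hermitian, and it
is block triangular with respect to $\sum_jK_j$.

Suppose that a one-site operator $g$ of some copy commutes with $C$, and
that $g_1+g_2$ commutes with $F$. Then $g_1+g_2$ commutes with both terms
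of (\ref{ansatz}). The three-copy models therefore keep the
$su(n_1)\oplus su(n_2)\oplus u(1)$ symmetry of each factor which has it.

The fermionic form has a larger symmetry. Take Majorana operators
$\gamma^m_j$, $m=1,\dots,6$, with square one, and put
\[
F^{(a)}_j=\tfrac i2\big(\gamma^{2a-1}_j\gamma^{2a-1}_{j+1}
+\gamma^{2a}_j\gamma^{2a}_{j+1}\big),\qquad
C^{(a)}_j=-i\gamma^{2a-1}_j\gamma^{2a}_j .
\]
These operators obey (\ref{rels}), and different copies commute. This is
all that was used to derive (\ref{ybe}) from (\ref{star}). Each factor $O$
splits into two linear factors, and the density of (\ref{h3}) becomes
\begin{equation}
h_j=\frac i2\sum_{m=1}^6\gamma^m_j\gamma^m_{j+1}
+\frac{2i}{\sin4\mu}\prod_{m=1}^6
\big(\cos\mu\;\gamma^m_j-i\sin\mu\;\gamma^m_{j+1}\big).
\end{equation}
The six factors anticommute, so a rotation of the flavours multiplies
their product by its determinant. The density is thus $so(6)$ invariant,
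just as the Hubbard density is $so(4)$ invariant.

\section{Conclusion}

The fusion of free-fermion models has been extended from two copies to
three, for all representations of the algebra, and three has been shown to
be the maximum. A single criterion covers every number of copies: the
admissible sums of rapidities must be pendulums of equal energy. It also
shows that the $RLL$ relation and the Yang-Baxter equation are equivalent
for these models.

The bound on the number of copies concerns the two-term ansatz
(\ref{ansatz}). It does not exclude other integrable couplings, such as
those of \cite{bar,gzz}. Formula (\ref{odd}) may help to classify sums in
which different copies are decorated in different terms.

The three-copy chain has not been diagonalized here. In its fermionic form
a site carries the spinor ${\bf4}\oplus\bar{\bf4}$ of $so(6)$. Sergeev's
central extension of the periplectic superalgebra acts on the same space
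\cite{ser}. I expect it to play for (\ref{three}) the role that the
centrally extended $su(2|2)$ plays for Shastry's matrix. I also expect the
diagonal blocks of (\ref{blocks}), which fix the eigenvalues, to be a
twisted form of the chain defined by Nazarov's periplectic $R$-matrix
\cite{naz}. Neither statement is proved or used in this paper.

\end{document}
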